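\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Lib}{\mathcal{L}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}

\title{The Complexity of Synthesis from Probabilistic Components:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a library of probabilistic components and a deterministic parity word automaton, can finitely many copies of the components be connected so that the automaton accepts their output with probability~1 in every environment? Chatterjee, Doyen and Vardi proved that this problem is EXPTIME-complete. Their upper bound passes through two kinds of partial-observation stochastic games, three-player games, and alternating parity tree automata. We give a short proof that uses none of these. A correct composition can be annotated with integer ranks, and a merging argument on the ranks shrinks it to exponential size. Realizability is then decided by deleting elements from a finite set of annotations. The only external fact in the upper bound is the textbook property of end components in Markov decision processes. We also prove the lower bound directly.
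\end{abstract}

\section{Introduction}

\noindent{\em Synthesis from libraries.}
In controlflow synthesis, introduced by Lustig and Vardi~\cite{LV09}, a system is assembled from copies of given finite-state components. One copy runs at a time. When it reaches an exit, a finite-state \emph{composer} names the copy that runs next. The composer learns which exit was taken and nothing else about the execution. Nain, Lustig and Vardi~\cite{NLV14} extended the model to components with probabilistic transitions.

\smallskip\noindent{\em The question and previous results.}
The \emph{qualitative realizability problem} asks for a composer whose system satisfies a specification with probability~1, whatever inputs the environment supplies. The specification is a deterministic parity word automaton (DPW), and no bound on the number of copies is given. The problem was placed in 2EXPTIME in~\cite{NLV14}. Chatterjee, Doyen and Vardi~\cite{CDV15} showed that it is EXPTIME-complete, using a lower bound of Avni and Kupferman~\cite{AK14}. This is the theorem that we prove again. We do not revisit the separate results of~\cite{CDV15} on embedded parity conditions and on quantitative realizability.

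\smallskip\noindent{\em The previous proof.}
The upper bound of~\cite{CDV15} is a chain of reductions. Realizability becomes a partial-observation stochastic game with strategies that cannot count repeated observations. That game is transformed into one with ordinary observation-based strategies, to which a theorem of Chatterjee, Doyen, Nain and Vardi~\cite{CDNV14} applies. The proof of that theorem replaces probability by a third player and reduces the result to emptiness of alternating parity tree automata. The standard emptiness test, in turn, combines a determinization construction~\cite{Saf88,MS95} with an algorithm for parity games.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Issue & Previous proof & This paper\\
\hline
Hidden steps in a component & Reduction between games~\cite{CDV15} & No separate argument\\
Probability & Three-player games~\cite{CDNV14} & Ranks (Section~\ref{sec:ranks})\\
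Unbounded number of copies & Tree automata, determinization & Merging (Section~\ref{sec:small})\\
Decision procedure & Parity games & Deleting labels (Section~\ref{sec:results})\\
\hline
\end{tabular}
\caption{The two proofs of the EXPTIME upper bound.}\label{tab:proofs}
\end{table}

\smallskip\noindent{\em Our contributions.}
We give a self-contained proof of the following statements (Theorem~\ref{thm:main}); Table~\ref{tab:proofs} compares it with the previous one.
\begin{enumerate}
\item Qualitative realizability for DPW specifications is decidable in exponential time, and a composer can be constructed within the same bound when one exists.
\item The problem is EXPTIME-hard, already for deterministic components and reachability specifications.
\end{enumerate}

\noindent{\em Technical contributions.}
The correctness of a composer can be certified by ranks that obey local conditions. Once the ranks are bounded, the search for a certificate is easy, so the work lies in bounding them. To this end we attach to each copy of a component a list of its ranks, oldest first. We merge all copies that agree up to an order-preserving renaming of ranks, and we keep the one with the lexicographically least list. Exponentially many copies remain, and a short descent argument shows that the merged composer is still correct.

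\smallskip\noindent{\em Related work.}
The ingredients have well-known ancestors. Our ranks are a parity version of the decomposition used by Hart, Sharir and Pnueli~\cite{HSP83} for almost-sure termination; see~\cite{BCDJK25} for recent certificates of the absence of end components. Searching for bounded ranks is the idea of Safraless and bounded synthesis~\cite{KV05,SF07}, where the bound itself is derived from determinization. Lists ordered by age descend from the appearance records of~\cite{GH82}. They occur in the determinization constructions of~\cite{Pit07,Sch09}, and our update rule is closest to the treatment of age ranks by L\"oding and Pirogov~\cite{LP19}. Keeping a representative of least measure is a classical way to obtain small models and memoryless strategies~\cite{Eme85,EJ91}. What we add is to apply these last two ideas directly to the ranks of a given solution, so that no automaton has to be determinized and no game has to be solved. The lower bound uses the secretly watched tape cell familiar from games of imperfect information~\cite{Rei84}.

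\section{Definitions}

We use the model of~\cite{NLV14,CDV15} with lighter notation.

\subsection{Components and Composers}

\noindent{\bf Libraries.}
Fix finite sets $\Sigma_I$ of inputs, $\Sigma_O$ of outputs, and $D$ of exits. A \emph{component} $M$ has a finite set $Q_M$ of states, an initial state $\iota_M$, an output function $L_M\colon Q_M\to\Sigma_O$, and one exit state for each $d\in D$. For every non-exit state $q$ and input $a$, it has a probability distribution $\delta_M(q,a)$ on $Q_M$. A \emph{library} $\Lib$ is a finite set of components.

\smallskip\noindent{\bf Controlflow composition.}
A \emph{composer} $C=\langle V,v_\init,\Delta,\lambda\rangle$ has a finite set $V$ of \emph{instances}, an initial instance $v_\init$, a transition function $\Delta\colon V\times D\to V$, and a type $\lambda(v)\in\Lib$ for each instance. Its \emph{composition} has the states $(v,q)$ with $q\in Q_{\lambda(v)}$, and starts in $(v_\init,\iota_{\lambda(v_\init)})$. In state $(v,q)$ it outputs $L_{\lambda(v)}(q)$ and reads an input $a$. If $q$ is not an exit state, it moves to $(v,q')$ with probability $\delta_{\lambda(v)}(q,a)(q')$. If $q$ is the exit state for $d$, it moves to $(w,\iota_{\lambda(w)})$, where $w=\Delta(v,d)$. The inputs are chosen by a \emph{strategy} of the environment, which maps each finite history of states to a distribution on $\Sigma_I$.

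\subsection{The Synthesis Question}

A DPW $A=\langle P,p_\init,\delta_A,\alpha\rangle$ has a finite set $P$ of states, an initial state $p_\init$, a transition function $\delta_A\colon P\times\Sigma_O\to P$, and priorities $\alpha\colon P\to\Nat$. It accepts an infinite word if the least priority that occurs infinitely often in its run is even.

\begin{definition}[Qualitative realizability]
A composer is \emph{almost-sure} if, under every strategy of the environment, $A$ accepts the output of the composition with probability~1. The \emph{qualitative realizability problem} is to decide, given $\Lib$ and $A$, whether an almost-sure composer exists.
\end{definition}

\noindent{\bf Parameters.}
Let $S_M=Q_M\times P$, and let $K$ be the set of odd priorities of $A$. Put
\[
n=\max_{M\in\Lib}|S_M|,\qquad N=n|K|+1,\qquad h=|\Lib|\cdot 2^n\cdot N^{2N}.
\]
The numbers $n$, $N$ and $\log h$ are polynomial in the size of the input.

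\section{The Complexity of Realizability for DPW Specifications}

We first characterize almost-sure composers by ranks. We then show that $h$ instances always suffice, and finally derive the complexity bounds.

\subsection{End Components and Rankings}\label{sec:ranks}

\noindent{\bf The product.}
Running $A$ on the output of the composition gives a finite Markov decision process $G_C$. Its states are the pairs $(v,s)$ with $s=(q,p)\in S_{\lambda(v)}$. In each step $(v,q)$ moves as in the composition, and $p$ becomes $\delta_A(p,L_{\lambda(v)}(q))$. The priority $\alpha(z)$ of $z=(v,(q,p))$ is $\alpha(p)$. The history of the composition determines $p$, so $C$ is almost-sure iff the parity condition holds in $G_C$ with probability~1 under every strategy. We write $\Post(z,a)$ for the set of states that follow $z$ with positive probability on input~$a$. The \emph{transitions on} $(z,a)$ are the triples $(z,a,z')$ with $z'\in\Post(z,a)$.

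\smallskip\noindent{\bf End components.}
For a set $U$ of states, let $G_C[U]$ be the graph on $U$ with an edge $z\to z'$ whenever $z'\in\Post(z,a)\subseteq U$ for some input $a$. The set $U$ is an \emph{end component} if this graph is strongly connected and has an edge. An end component is \emph{bad} if it is reachable from the initial state and its least priority is odd. We use the following standard fact.

\begin{theorem}[\cite{CY95,dA97}; see {\cite[Section~10.6.3]{BK08}}]\label{thm:ec}
In a finite Markov decision process, under every strategy, the set of states visited infinitely often is an end component with probability~1. Every reachable end component is this set with positive probability under some strategy.
\end{theorem}

Thus $C$ is almost-sure iff $G_C$ has no bad end component.

\begin{definition}[Ranking]
A \emph{ranking} of $C$ consists of a set $Z$ of states of $G_C$ that contains the initial state, and a function $r_k\colon Z\to\Nat$ for each $k\in K$, such that for all $z\in Z$ and all inputs $a$:
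\begin{itemize}
\item[(R1)] $\Post(z,a)\subseteq Z$;
\item[(R2)] for each $k\in K$ with $k\le\alpha(z)$, either $r_k(z')<r_k(z)$ for some $z'\in\Post(z,a)$, or $k<\alpha(z)$ and $r_k(z')=r_k(z)$ for all $z'\in\Post(z,a)$.
\end{itemize}
The \emph{label} of an instance $v$ is its part of the ranking. It is the triple $(\lambda(v),X_v,\rho_v)$, where $X_v=\{s\mid (v,s)\in Z\}$ and $\rho_v(s,k)=r_k(v,s)$.
\end{definition}

\begin{lemma}\label{lem:complete}
An almost-sure composer with instance set $V$ has a ranking with all ranks at most $n|V|$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of reachable states, so that (R1) holds and $|Z|\le n|V|$. Fix $k\in K$, and give rank $0$ to the states of priority less than $k$. In round $i=1,2,\dots$, let $U$ be the set of states of $Z$ still without a rank. If $U\neq\emptyset$, choose a bottom strongly connected component $B$ of $G_C[U]$ and give its states rank $i$. There are at most $|Z|$ rounds.

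To check (R2), take $z\in B$ and an input $a$. If $\Post(z,a)\not\subseteq U$, some successor already has a smaller rank. Otherwise $\Post(z,a)\subseteq B$, since $B$ is a bottom component, and all successors have rank~$i$. In this case $B$ is a reachable end component. Its priorities are at least $k$ and it is not bad, so $\alpha(z)>k$.
\end{proof}

We will use the next lemma twice, with different markings.

\begin{lemma}\label{lem:path}
Let $E$ be an end component with least priority $k$. Suppose that some transitions are marked \emph{falling} and some \emph{flat}, so that for all $z\in E$ and all inputs $a$, either some transition on $(z,a)$ is falling, or $\alpha(z)>k$ and all transitions on $(z,a)$ are flat. Then $E$ contains an infinite path of flat and falling transitions, infinitely many of which are falling.
\end{lemma}

\begin{proof}
From any state of $E$, take a path in $G_C[E]$ to a state of priority $k$, followed by one more edge. Each edge comes with an input all of whose successors lie in $E$. The input of the last edge offers a falling transition. Follow the path until the input offers a falling transition for the first time, and take that transition. The earlier transitions are flat and we are still in $E$, so we can repeat.
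\end{proof}

\begin{lemma}\label{lem:sound}
A composer that has a ranking is almost-sure.
\end{lemma}

\begin{proof}
Suppose that there is a bad end component, with least priority $k$. It lies in $Z$ by (R1). Mark a transition falling if it decreases $r_k$, and flat if it preserves $r_k$. By (R2), Lemma~\ref{lem:path} applies. It gives a non-increasing sequence in $\Nat$ that decreases infinitely often, which is impossible.
\end{proof}

\subsection{Small Composers}\label{sec:small}

Fix a composer $C$ with a ranking. We construct an almost-sure composer $C'$ with at most $h$ instances.

\smallskip\noindent{\bf The key idea.}
Conditions (R1) and (R2) only compare ranks, which suggests merging instances whose ranks are in the same order. However, redirecting an exit to a representative may raise some ranks and undo earlier progress. We therefore list the ranks by age and choose representatives that are lexicographically least, so that the oldest ranks eventually settle.

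\smallskip\noindent{\bf Records.}
Let $R_v$ consist of $0$ and the ranks in the label of $v$; thus $|R_v|\le N$. For $x\in\Nat$, let $\lfloor x\rfloor_v$ be the largest element of $R_v$ that is at most $x$. A \emph{record} is a pair $(v,\ell)$, where $\ell$ lists the elements of $R_v$ without repetition. Given an instance $w$, we obtain a record $(w,\upd(\ell,w))$ in three steps:
\begin{enumerate}
\item round every entry $x$ of $\ell$ down to $\lfloor x\rfloor_w$;
\item delete every entry that repeats an earlier one;
\item append the missing elements of $R_w$ in increasing order.
\end{enumerate}
For example, if $R_w=\{0,2,3,8\}$, then $(7,4,9,0)$ becomes $(3,3,8,0)$, then $(3,8,0)$, and finally $(3,8,0,2)$.

\smallskip\noindent{\bf Shapes and leaders.}
The \emph{shape} of $(v,\ell)$ is the label of $v$ together with $\ell$, with each rank replaced by its index in the increasing enumeration of $R_v$. If $(v,\ell)$ and $(v',\ell')$ have the same shape, then $\lambda(v)=\lambda(v')$ and $X_v=X_{v'}$, and the increasing bijection $\varphi\colon R_v\to R_{v'}$ satisfies $\varphi\circ\rho_v=\rho_{v'}$ and $\varphi(\ell)=\ell'$. There are at most $h$ shapes: $|\Lib|$ choices for the type, $2^n$ for the set $X_v$, and $N^N$ each for the function and the list. Among the records of each shape, choose one with a lexicographically least list and call it the \emph{leader}. We write $\lead(v,\ell)$ for the leader with the shape of $(v,\ell)$.

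\smallskip\noindent{\bf The merged composer.}
The instances of $C'$ are the leaders, and $(v,\ell)$ has type $\lambda(v)$. The initial instance is $\lead(v_\init,\ell)$ for an arbitrary record $(v_\init,\ell)$. Exit $d$ of $(v,\ell)$ leads to $\lead(w,\upd(\ell,w))$, where $w=\Delta(v,d)$.

The transitions of $G_{C'}$ on $\bigl(((v,\ell),s),a\bigr)$ correspond one-to-one to those of $G_C$ on $((v,s),a)$:
\begin{equation}\label{eq:step}
(v,s)\to(w,s')\qquad\text{corresponds to}\qquad
((v,\ell),s)\to\bigl(\lead(w,\upd(\ell,w)),\,s'\bigr).
\end{equation}
At an exit this is the definition of $C'$. Inside a component it holds because $w=v$, $\upd(\ell,v)=\ell$, and $(v,\ell)$ is its own leader. Passing to a leader preserves the set $X_v$. By (R1) and induction, every reachable state $((v,\ell),s)$ of $G_{C'}$ therefore has $(v,s)\in Z$.

\smallskip\noindent{\bf Correctness argument.}
Consider an infinite path $((v_t,\ell_t),s_t)_{t\ge0}$ in $G_{C'}$. Let $(v_t,s_t)\to(w_t,s_{t+1})$ be the transition of $G_C$ that corresponds to step $t$, and put $\ell'_t=\upd(\ell_t,w_t)$. Then $(v_{t+1},\ell_{t+1})=\lead(w_t,\ell'_t)$. With $\varphi_t\colon R_{w_t}\to R_{v_{t+1}}$ the increasing bijection, we have
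\begin{equation}\label{eq:leader}
\ell_{t+1}=\varphi_t(\ell'_t)\qquad\text{and}\qquad \ell_{t+1}\lex\ell'_t.
\end{equation}
Define the non-decreasing map $f_t\colon R_{v_t}\to R_{v_{t+1}}$ by $f_t(x)=\varphi_t(\lfloor x\rfloor_{w_t})$. An \emph{orbit} is a sequence $(u_t)_{t\ge T}$ with $u_T\in R_{v_T}$ and $u_{t+1}=f_t(u_t)$. A number $c$ is \emph{stable} if $c\in R_{w_t}$ and $\varphi_t(c)=c$ for all large $t$.

\begin{lemma}\label{lem:orbit}
Every orbit is eventually constant, and its final value is stable.
\end{lemma}

\begin{proof}
Let $j_t$ be the position of $u_t$ in $\ell_t$. By~\eqref{eq:leader}, $j_{t+1}$ is the position of $\lfloor u_t\rfloor_{w_t}$ in $\ell'_t$. Hence $j_{t+1}\le j_t$, with equality only if the update deletes none of the first $j_t$ entries. So from some time on, $j_t$ is a constant $j$ and the first $j$ entries are only rounded down. From then on, the prefixes of length $j$ satisfy
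\[
\ell_{t+1}[1..j]\ \lex\ \ell'_t[1..j]\ \lex\ \ell_t[1..j],
\]
where the first inequality comes from~\eqref{eq:leader}. The lexicographic order on $\Nat^j$ is well-founded, so both inequalities are equalities for all large $t$. Their $j$th entries give $u_{t+1}=\varphi_t(\lfloor u_t\rfloor_{w_t})=\lfloor u_t\rfloor_{w_t}=u_t$.
\end{proof}

\begin{lemma}\label{lem:small}
The composer $C'$ is almost-sure.
\end{lemma}

\begin{proof}
Suppose that $G_{C'}$ has a bad end component, with least priority $k$. Mark a transition out of a reachable state falling (resp., flat) if the corresponding transition of $G_C$ in~\eqref{eq:step} decreases (resp., preserves) $r_k$. By (R2), Lemma~\ref{lem:path} applies. We use the notation above for the path that it provides, and put $x_t=r_k(v_t,s_t)$ and $y_t=r_k(w_t,s_{t+1})$. Then
\[
x_{t+1}=\varphi_t(y_t)\ \text{ and }\ y_t\le x_t\ \text{ for all } t,
\qquad y_t<x_t\ \text{ for infinitely many } t.
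\]
Since $y_t\in R_{w_t}$, we have $y_t\le\lfloor x_t\rfloor_{w_t}$, and so $x_{t+1}\le f_t(x_t)$. As the maps $f_t$ are non-decreasing, an orbit that starts at $u_T=x_T$ satisfies $x_t\le u_t$ for all $t\ge T$.

Call $c$ a \emph{ceiling} if it is stable and $x_t\le c$ for all large $t$. By Lemma~\ref{lem:orbit}, the final value of an orbit that starts at any $x_T$ is a ceiling. Let $c$ be the least ceiling. Choose $T$ with $y_T<x_T\le c$, so large that $\varphi_t(c)=c$ for all $t\ge T$. Then
\[
x_{T+1}=\varphi_T(y_T)<\varphi_T(c)=c.
\]
Moreover, for $t>T$, if $u<c$ then $f_t(u)=\varphi_t(\lfloor u\rfloor_{w_t})<\varphi_t(c)=c$. Thus the orbit that starts at $x_{T+1}$ stays below $c$, and its final value is a smaller ceiling. This is a contradiction.
\end{proof}

\subsection{Complexity Results}\label{sec:results}

\noindent{\bf The upper bound.}
If an almost-sure composer exists, it has a ranking by Lemma~\ref{lem:complete}. By Lemma~\ref{lem:small} there is then an almost-sure composer with at most $h$ instances. By Lemma~\ref{lem:complete} again, that composer has a ranking with ranks at most $nh$. It therefore suffices to consider labels $(M,X,\rho)$ with $M\in\Lib$, $X\subseteq S_M$ and $\rho\colon X\times K\to\{0,\dots,nh\}$. Their number is at most $|\Lib|\cdot2^n\cdot(nh+1)^N$, which is exponential in the size of the input.

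Conditions (R1) and (R2) at a state $(v,(q,p))$ involve only the label of $v$ if $q$ is not an exit state. If $q$ is the exit state for $d$, they involve only the labels of $v$ and $\Delta(v,d)$. Accordingly, for a label $\theta=(M,X,\rho)$ we say that
\begin{itemize}
\item $\theta$ is \emph{initial} if $(\iota_M,p_\init)\in X$;
\item $\theta$ is \emph{consistent} if (R1) and (R2) hold at all $(q,p)\in X$ with $q$ not an exit state;
\item $\theta'$ \emph{fits $\theta$ at $d$} if (R1) and (R2) hold at all $(q,p)\in X$ with $q$ the exit state for $d$, when this exit leads to an instance labeled $\theta'$.
\end{itemize}
Each property can be checked in polynomial time. The algorithm is as follows.
\begin{quote}
Start with all consistent labels. As long as there are a remaining label $\theta$ and an exit $d$ such that no remaining label fits $\theta$ at $d$, delete $\theta$. Accept iff an initial label remains.
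\end{quote}
Its running time is polynomial in the number of labels and the size of the input.

\smallskip\noindent{\bf Correctness of the algorithm.}
Suppose that an almost-sure composer exists, and take one with a ranking bounded by $nh$. Its labels are consistent, the label of $v_\init$ is initial, and the label of $\Delta(v,d)$ fits that of $v$ at $d$. None of these labels can be the first of them to be deleted, so the algorithm accepts.

Conversely, suppose that the algorithm accepts. Take the remaining labels as instances, where $(M,X,\rho)$ has type $M$. Start at an initial label, and let exit $d$ of $\theta$ lead to a remaining label that fits $\theta$ at $d$. The labels form a ranking of this composer, so it is almost-sure by Lemma~\ref{lem:sound}.

\smallskip\noindent{\bf The hardness reduction.}
Alternating polynomial space equals EXPTIME~\cite{CKS81}. Fix an alternating polynomial-space Turing machine and an input word, for which it uses the cells $1,\dots,m$. We may assume that all computations halt after at least one step, and that there are exactly two moves, $0$ and $1$, for each non-halting state and scanned symbol.

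Let $D=\{0,1\}$ and $\Sigma_I=\{1,\dots,m\}\times D$. For each tape symbol $\gamma$ and each $b\in\{0,1\}$, the library has a deterministic component $M_{\gamma,b}$. On input $(j,d)$ it moves from its initial state to a middle state $(j,d)$, and from there, on any input, to exit $d$. Every state outputs its own name and that of its component. A pass through a component, called a \emph{round}, thus reveals $\gamma,b,j,d$ to the DPW, while the composer learns only $d$.

The value of $j$ in the first round is the \emph{watched cell}; later values of $j$ are ignored. The DPW stores the outputs of the current round, the control state and head position of the machine, and the index and content of the watched cell. After each round it simulates one step of the machine, trusting $\gamma$ to be the scanned symbol. It applies move $b$ in an existential state and move $d$ in a universal state. It enters a rejecting sink if the scanned cell is the watched cell and $\gamma$ differs from its stored content, or if the step leaves the tape or rejects. Otherwise, if the step accepts, it enters an accepting sink. The accepting sink has priority $0$ and all other states have priority $1$. The construction takes polynomial time.

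\smallskip\noindent{\bf Correctness of the reduction.}
If the machine accepts, take its reachable configurations as instances. A non-halting configuration has type $M_{\gamma,b}$, where $\gamma$ is the scanned symbol and, in an existential configuration, $b$ is a winning move if there is one. The exits lead to the resulting configurations; halting configurations have any type and loop. Every run of this composition is accepted.

Conversely, let $C$ be almost-sure. The components are deterministic, so every run is accepted. Fix a sequence of exits. It determines the pair $(\gamma,b)$ of each round, independently of the watched cell. Consider the true computation guided by these values of $b$ and $d$. Suppose that, before it halts, some $\gamma$ is not the scanned symbol. Take the first such round, and let the environment watch the cell scanned in that round. Then the DPW rejects, a contradiction. Hence the DPW follows the true computation, which must accept. The sequence of exits was arbitrary, and each $b$ depends only on earlier exits. So the values of $b$ give a winning strategy for the existential player, and the machine accepts.

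\smallskip
We have proved the following result.

\begin{theorem}\label{thm:main}
Qualitative realizability from libraries of probabilistic components with DPW specifications is EXPTIME-complete. If an almost-sure composer exists, then there is one with at most $|\Lib|\cdot2^n\cdot N^{2N}$ instances, and an almost-sure composer can be constructed in exponential time. The lower bound holds already for deterministic components and reachability specifications.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{AK14} G.~Avni and O.~Kupferman. Synthesis from component libraries with costs. In \emph{CONCUR}, LNCS 8704, pages 156--172, 2014. Journal version in \emph{Theoretical Computer Science}, 712:50--72, 2018.

\bibitem{BCDJK25} C.~Baier, C.~Chau, V.~Drobitko, S.~Jantsch, and S.~Kl\"uppelholz. Certificates and witnesses for multi-objective $\omega$-regular queries in Markov decision processes. arXiv:2508.17859, 2025.

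\bibitem{BK08} C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{CKS81} A.~K.~Chandra, D.~C.~Kozen, and L.~J.~Stockmeyer. Alternation. \emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem{CDNV14} K.~Chatterjee, L.~Doyen, S.~Nain, and M.~Y.~Vardi. The complexity of partial-observation stochastic parity games with finite-memory strategies. In \emph{FoSSaCS}, 2014. arXiv:1401.3289.

\bibitem{CDV15} K.~Chatterjee, L.~Doyen, and M.~Y.~Vardi. The complexity of synthesis from probabilistic components. In \emph{ICALP}, 2015. arXiv:1502.04844.

\bibitem{CY95} C.~Courcoubetis and M.~Yannakakis. The complexity of probabilistic verification. \emph{Journal of the ACM}, 42(4):857--907, 1995.

\bibitem{dA97} L.~de~Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.

\bibitem{Eme85} E.~A.~Emerson. Automata, tableaux, and temporal logics. In \emph{Logics of Programs}, LNCS 193, 1985.

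\bibitem{EJ91} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem{GH82} Y.~Gurevich and L.~Harrington. Trees, automata, and games. In \emph{STOC}, 1982.

\bibitem{HSP83} S.~Hart, M.~Sharir, and A.~Pnueli. Termination of probabilistic concurrent programs. \emph{ACM Transactions on Programming Languages and Systems}, 5(3):356--380, 1983.

\bibitem{KV05} O.~Kupferman and M.~Y.~Vardi. Safraless decision procedures. In \emph{FOCS}, pages 531--542, 2005.

\bibitem{LP19} C.~L\"oding and A.~Pirogov. Determinization of B\"uchi automata: Unifying the approaches of Safra and Muller-Schupp. In \emph{ICALP}, 2019. arXiv:1902.02139.

\bibitem{LV09} Y.~Lustig and M.~Y.~Vardi. Synthesis from component libraries. In \emph{FoSSaCS}, 2009.

\bibitem{MS95} D.~E.~Muller and P.~E.~Schupp. Simulating alternating tree automata by nondeterministic automata: New results and new proofs of the theorems of Rabin, McNaughton and Safra. \emph{Theoretical Computer Science}, 141:69--107, 1995.

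\bibitem{NLV14} S.~Nain, Y.~Lustig, and M.~Y.~Vardi. Synthesis from probabilistic components. \emph{Logical Methods in Computer Science}, 10(2:17), 2014.

\bibitem{Pit07} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science}, 3(3:5), 2007.

\bibitem{Rei84} J.~H.~Reif. The complexity of two-player games of incomplete information. \emph{Journal of Computer and System Sciences}, 29(2):274--301, 1984.

\bibitem{Saf88} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, 1988.

\bibitem{Sch09} S.~Schewe. Tighter bounds for the determinisation of B\"uchi automata. In \emph{FoSSaCS}, 2009.

\bibitem{SF07} S.~Schewe and B.~Finkbeiner. Bounded synthesis. In \emph{ATVA}, 2007.

\end{thebibliography}

\end{document}
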